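\documentclass[oneside,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Jac}{\mathbb J}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spfl}{\operatorname{sf}}
\newcommand{\iMaslov}{\mathrm i_{\mathrm{Maslov}}}
\newcommand{\dd}{\mathrm d}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin0}{Definition}

\title[Broken geodesics and the Maslov index]{Broken Geodesics, Maslov Index and\\ Bifurcation in semi-Riemannian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E10, 53D12, 58J30, 53C50}

\begin{document}

\begin{abstract}
Piccione, Portaluri and Tausk proved that the spectral flow of the index form along a semi-Riemannian geodesic is minus its Maslov index, and that a change of the Maslov index forces bifurcation of geodesics. We give an elementary proof of both statements, for conjugate and for focal points and with no genericity assumption. Each of the two invariants is, up to sign, the jump of the Morse index of the action on a finite dimensional space of broken geodesics.
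\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\gamma:[0,1]\to M$ be a geodesic in a semi-Riemannian manifold $(M,g)$, leaving a nondegenerate submanifold $P$ orthogonally. We allow $P$ to be a point, in which case ``focal'' means ``conjugate''. At a focal point, nearby geodesics normal to $P$ meet $\gamma$ to first order, and one would like to know when they really meet it.

\begin{defin0}
Let $t_0\in\left]0,1\right[$. We call $\gamma(t_0)$ a \emph{bifurcation point} if there are geodesics $\gamma_k:[0,1]\to M$, different from $\gamma$ and leaving $P$ orthogonally, and instants $s_k\to t_0$, such that $\gamma_k(s_k)=\gamma(s_k)$ and $\dot\gamma_k(0)\to\dot\gamma(0)$ in $TM$.
\end{defin0}

For an indefinite metric, a conjugate point need not be a bifurcation point \cite{MPW}. Piccione, Portaluri and Tausk \cite{PPT} found a sufficient condition. They showed that the spectral flow of the index forms of the segments $\gamma|_{[0,s]}$ is minus the Maslov index of $\gamma$, and deduced that a bifurcation point lies between any two nonfocal instants at which the Maslov index differs. Their proof combines a theory of relative indices of Fredholm forms with two substantial theorems: the semi-Riemannian Morse index theorem of \cite{PT}, and the bifurcation theorem for strongly indefinite functionals of \cite{FPR}.

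The index formula has since been approached through a complex degree and trace class operators \cite{MPP}, partial signatures \cite{GPP}, $K$-theory \cite{Wat}, and crossing forms \cite{PW}; see \cite{HPW} for recent work on singular Sturm--Liouville problems. The shortest of these routes is to compare the crossing forms of the two sides. It requires a crossing formula for each side and a perturbation to regular crossings, because focal points may be degenerate and may accumulate. To obtain bifurcation one must then still invoke \cite{FPR}.

Our proof starts from the observation that Morse's reduction to broken geodesics \cite[\S16]{Milnor} does not need short geodesics to be minimizing, but only to be nondegenerate. It therefore works in every signature. Let $h_s$ be the Hessian of the action on broken geodesics from $P$ to $\gamma(s)$, and let $n_-$ denote the Morse index. For nonfocal instants $a<b$ we show that
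\[
-\,(\text{spectral flow on }[a,b])\;=\;n_-(h_b)-n_-(h_a)\;=\;\text{Maslov index on }[a,b].
\]
The first equality holds because the discarded directions are never degenerate. For the second, we release the final endpoint and add a multiple of its squared norm, chosen to make the Hessian nondegenerate. The orthogonal complement of the fixed endpoint variations then consists of Jacobi fields, and on it the form is the coordinate of the Jacobi curve in a chart of the Lagrangian Grassmannian. Additivity of the signature finishes the proof (Theorem~\ref{thm:index}). Nothing is perturbed and nothing is differentiated in $s$. Bifurcation (Theorem~\ref{thm:bif}) becomes the classical statement that a jump of the Morse index in finite dimensions produces critical points, which we also prove. Together with their corollaries, these two theorems give Proposition~5.4, Corollaries~5.5 and~5.6 and Proposition~6.2 of \cite{PPT}, in the numbering of the arXiv version.

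The ingredients are old, and we claim only the way they are put together. That the Maslov index records the change in signature of a generating form goes back to H\"ormander \cite{Hor} and Viterbo \cite{Viterbo}. For discrete Hamiltonian actions it is developed by Robbin and Salamon \cite{RS2} and by Mazzucchelli \cite{Maz}; these are the closest relatives of Proposition~\ref{prop:maslov}. The symplectic view of the Morse index theorem is due to Duistermaat \cite{Dui}. Lemma~\ref{lem:sgn} is standard linear algebra, and takes the place of \cite[Section~2]{PPT}. Lemma~\ref{lem:red} is the easy case of the restriction formulas in \cite{BP,Vitorio}. Besides textbook calculus and differential geometry, we quote only two basic properties each of the spectral flow, of the Maslov index and of critical groups, all stated below.

\section{Symmetric bilinear forms}

For a symmetric bilinear form $B$ on a finite dimensional space, possibly degenerate, let $n_-(B)$ and $n_+(B)$ be the numbers of its negative and positive squares, and put $\sgn B=n_+(B)-n_-(B)$. The $B$-orthogonal complement of a subspace $W$ is written $W^{\perp_B}$. In the next lemma $B|_W$ is allowed to be degenerate; this is why we shall never have to avoid focal instants.

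\begin{lem}\label{lem:sgn}
If $B$ is nondegenerate on a finite dimensional space $X$, then for every subspace $W\subset X$
\[\sgn B=\sgn B|_W+\sgn B|_{W^{\perp_B}}.\]
\end{lem}

\begin{proof}
Both restrictions have kernel $K=W\cap W^{\perp_B}$. Write $W=K\oplus W_1$ and $W^{\perp_B}=K\oplus W_2$. The spaces $W_1$, $W_2$ are nondegenerate and mutually orthogonal, so there is a $B$-orthogonal splitting $X=W_1\oplus W_2\oplus Y$ with $Y$ nondegenerate and $K\subset Y$. From $\dim W+\dim W^{\perp_B}=\dim X$ we get $\dim Y=2\dim K$. As $B$ vanishes on $K$, neither $n_+(B|_Y)$ nor $n_-(B|_Y)$ exceeds $\dim K$. Hence $\sgn B|_Y=0$.
\end{proof}

\section{On the spectral flow and on variational bifurcation}

\subsection{Spectral flow}
A bounded symmetric form on a real Hilbert space is called invertible, or Fredholm, if the operator representing it is so. A norm continuous path $(B_s)_{s\in[a,b]}$ of Fredholm forms with invertible endpoints has a spectral flow $\spfl(B,[a,b])$, the net number of eigenvalues crossing zero upwards \cite{Phillips}. We use the following two properties.
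\begin{itemize}
\item[(S1)] The spectral flow is unchanged when $B_s$ is pulled back by a continuous path of isomorphisms (see \cite{FPR} or \cite[Section~2]{MPP}).
\item[(S2)] If $B_s=C_s\oplus h_s$, where every $C_s$ is invertible and $h_s$ is defined on a finite dimensional space, then $\spfl(B,[a,b])=n_-(h_a)-n_-(h_b)$.
\end{itemize}
Property (S2) is immediate from the definition, since the spectrum of $C_s$ stays away from zero.

\begin{lem}\label{lem:red}
Let $(B_s)_{s\in[a,b]}$ be a continuous path of bounded symmetric forms on a Hilbert space $H$. Let $\pi$ be a bounded linear map of $H$ onto a finite dimensional space $X$, and assume that every $B_s$ is invertible on $Z=\ker\pi$. Then $\pi$ has a unique right inverse $T_s:X\to Z^{\perp_{B_s}}$, and $T_s$ is continuous in $s$. The form $B_s$ is Fredholm, and is invertible if and only if $h_s=B_s(T_s\cdot,T_s\cdot)$ is nondegenerate. If this is the case for $s=a,b$, then
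\[\spfl(B,[a,b])=n_-(h_a)-n_-(h_b).\]
\end{lem}

\begin{proof}
Fix a linear right inverse $L$ of $\pi$. Then $T_sx=Lx-z$, where $z\in Z$ is the unique solution of $B_s(z,\cdot)=B_s(Lx,\cdot)$ on $Z$. The isomorphism $Z\oplus X\ni(z,x)\mapsto z+T_sx\in H$ pulls $B_s$ back to $B_s|_Z\oplus h_s$. Apply (S1) and (S2).
\end{proof}

\subsection{Bifurcation in finite dimensions}
Let $G$ be a smooth function on an open subset of $\R^m$ with an isolated critical point at $0$, and let $G(0)=0$. By excision, the critical groups
\[C_*(G)=H_*\big(\{G\le0\},\{G\le0\}\setminus\{0\}\big)\]
depend only on the germ of $G$ at $0$. We recall two facts of elementary Morse theory \cite[Chapter~I, \S4]{Chang}.
\begin{itemize}
\item[(C1)] If $0$ is nondegenerate of index $k$, then $C_j(G)\neq0$ exactly for $j=k$.
\item[(C2)] If $\delta>0$ and $\{|G|\le\delta\}$ is compact and contains no other critical point, then $C_*(G)\cong H_*(\{G\le\delta\},\{G\le-\delta\})$.
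\end{itemize}
The following proposition is classical, and so is its deduction from the invariance of critical groups; see \cite[Chapter~8]{MW}.

\begin{prop}\label{prop:jump}
Let $(f_s)_{s\in[a,b]}$ be a smooth family of functions on a neighborhood of $0\in\R^m$, with $\dd f_s(0)=0$. Assume that $\dd^2f_a(0)$ and $\dd^2f_b(0)$ are nondegenerate and have different indices. Then there are $s_k\to s_*\in\left]a,b\right[$ and critical points $x_k\ne0$ of $f_{s_k}$ with $x_k\to0$. Moreover, $\dd^2f_{s_*}(0)$ is degenerate.
\end{prop}

\begin{proof}
If such sequences exist with $s_*\in[a,b]$, the implicit function theorem shows that $\dd^2f_{s_*}(0)$ is degenerate, and so $s_*\ne a,b$. Suppose that they do not exist. Then there is a closed ball around $0$, with interior $U$, in which no $f_s$ has a nonzero critical point. Normalize $f_s(0)=0$. We prove that $C_*(f_s)$ is locally constant in $s$, which contradicts (C1).

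Fix $s_0$. Take a smooth $\psi\ge0$ on $U$ that vanishes near $0$ and tends to $+\infty$ at $\partial U$. By Sard's theorem, $-f_{s_0}/\psi$ has a regular value $\tau>0$ on $\{\psi>0\}$. The functions $G_s=f_s+\tau\psi$ agree with $f_s$ near $0$, and their sublevels $\{G_s\le1\}$ lie in one compact subset of $U$. The origin is the only critical point of $G_{s_0}$ at level zero: where $\psi>0$ this follows from the choice of $\tau$, and where $\psi=0$ we have $\dd G_{s_0}=\dd f_{s_0}$. By compactness, there is $\delta\in\left]0,1\right[$ such that, for $s$ near $s_0$, the origin is the only critical point of $G_s$ in $\{|G_s|\le\delta\}$. For these $s$ the pairs $(\{G_s\le\delta\},\{G_s\le-\delta\})$ are carried to one another by the flow of $-(\partial_sG_s)\nabla G_s/|\nabla G_s|^2$, cut off outside a neighborhood of the levels $\pm\delta$. By (C2), their homology is $C_*(f_s)$.
\end{proof}

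\section{On the Maslov index}

\subsection{Focal points and the index form}
Let $n=\dim M$. A parallel orthonormal frame identifies the tangent spaces along $\gamma$ with $\R^n$. The metric becomes $g(v,w)=gv\cdot w$, where $g$ is a constant diagonal matrix with entries $\pm1$ and the dot is the Euclidean product. The Jacobi equation becomes $J''=R(t)J$, with $R(t)$ a $g$-symmetric matrix. Let $\Pf\subset\R^n$ correspond to $T_{\gamma(0)}P$, and let $\mathcal S(v,w)=g(\nabla_vw,\dot\gamma(0))$ be the second fundamental form on $\Pf$. The $P$-Jacobi fields form the $n$-dimensional space
\[
\Jac=\big\{J:\ J''=RJ,\quad J(0)\in\Pf,\quad g(J'(0),\cdot)+\mathcal S(J(0),\cdot)=0\ \text{on }\Pf\big\}.
\]
An instant $s\in\left]0,1\right]$ is \emph{focal} if $\Jac[s]=\{J(s):J\in\Jac\}$ is not all of $\R^n$. Its \emph{signature} $\sgn(s)$ is that of $g$ on the $g$-orthogonal complement $\Jac[s]^\perp$, and $s$ is \emph{nondegenerate} if $g$ is nondegenerate there.

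Consider the Hilbert spaces
\[H=\{V\in H^1([0,1],\R^n):V(0)\in\Pf\},\qquad H_0=\{V\in H:V(1)=0\},\]
with inner product $\langle V,W\rangle=\int_0^1V'\cdot W'\,\dd t+V(0)\cdot W(0)$. For $s\in\left]0,1\right]$ define on $H$
\[
I_s(V,W)=\int_0^1\Big[\frac1s\,g(V',W')+s\,g\big(R(st)V,W\big)\Big]\dd t-\mathcal S\big(V(0),W(0)\big).
\]
The restriction $I_s|_{H_0}$ is the index form of $\gamma|_{[0,s]}$, rescaled to $[0,1]$. The path $\hat I_s=sI_s$ extends continuously to $s=0$ by $\hat I_0(V,W)=\int_0^1g(V',W')\,\dd t$. We write $J^s(t)=J(st)$.

\begin{lem}\label{lem:green}
The $I_s$-orthogonal complement of $H_0$ in $H$ is $\{J^s:J\in\Jac\}$, and
\begin{equation}\label{eq:green}
I_s(J^s,W)=g\big(J'(s),W(1)\big)\qquad(J\in\Jac,\ W\in H).
\end{equation}
In particular, $I_s|_{H_0}$ has a nonzero kernel if and only if $s$ is focal.
\end{lem}

\begin{proof}
Orthogonality of $V$ to the fields compactly supported in $\left]0,1\right[$ means that $V=J^s$ with $J''=RJ$. For such $V$, integration by parts gives
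\[I_s(V,W)=g\big(J'(s),W(1)\big)-g\big(J'(0),W(0)\big)-\mathcal S\big(J(0),W(0)\big).\]
The last two terms cancel for all $W(0)\in\Pf$ precisely when $J\in\Jac$.
\end{proof}

\subsection{The Maslov index in charts}
By \eqref{eq:green}, the expression $g(J_1'(s),J_2(s))$ is symmetric in $J_1,J_2\in\Jac$. Thus
\[\ell(s)=\big\{(J(s),gJ'(s)):J\in\Jac\big\}\]
is a Lagrangian subspace of $\R^n\oplus\R^n$. It meets $L_0=\{0\}\oplus\R^n$ nontrivially at the focal instants. For $c\in\R$, let $\mathcal O_c$ be the open set of those $s\in\left]0,1\right]$ for which
\[\eta_s:\Jac\to\R^n,\qquad \eta_s(J)=gJ'(s)+cJ(s),\]
is an isomorphism. These sets cover $\left]0,1\right]$. Indeed, let $E$ and $F$ be the matrices of $J\mapsto J(s)$ and $J\mapsto gJ'(s)$. Since $F^{\mathsf T}E$ is symmetric, $(F+iE)^*(F+iE)=F^{\mathsf T}F+E^{\mathsf T}E>0$, so the polynomial $c\mapsto\det(F+cE)$ is not zero. For $s\in\mathcal O_c$, define a symmetric matrix $A_s$ by
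\begin{equation}\label{eq:chart}
J(s)=A_s\,\eta_s(J)\qquad(J\in\Jac).
\end{equation}
The symplectic map $(v,\xi)\mapsto(v,\xi+cv)$ fixes $L_0$ and takes $\ell(s)$ to the graph of $A_s$ over $L_0$. So $A_s$ is the coordinate of $\ell(s)$ in a standard chart of the Lagrangian Grassmannian.

Let $\mu(\alpha,\beta)$ be the Maslov index of $\ell|_{[\alpha,\beta]}$ relative to $L_0$. It is determined by the following two rules \cite[Theorem~2.3]{RS1}.
\begin{itemize}
\item[(M1)] $\mu$ is additive under subdivision of the interval.
\item[(M2)] If $[\alpha,\beta]\subset\mathcal O_c$, then $\mu(\alpha,\beta)=\frac12\sgn A_\beta-\frac12\sgn A_\alpha$.
\end{itemize}
We have taken the orientation of \cite{PPT}, in which Riemannian conjugate points count positively. For nonfocal $\alpha$ and $\beta$, $\mu(\alpha,\beta)$ is the usual intersection number with the Maslov cycle, which is the definition used there. As we shall see, there are no focal instants in $\left]0,\varepsilon\right]$ if $\varepsilon$ is small. For nonfocal $b$ one then sets $\iMaslov(\gamma|_{[0,b]})=\mu(\varepsilon,b)$.

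\subsection{The Maslov index as a jump of the Morse index}
Fix an integer $N\ge2$ with $N^2>\max_t\|R(t)\|$. Put $X=\Pf\oplus(\R^n)^N$ and
\[
\pi:H\to X,\qquad \pi V=\big(V(0),V(\tfrac1N),\dots,V(1)\big).
\]
We write $x=(x_0,\dots,x_N)$, $X_0=\{x\in X:x_N=0\}$ and $Z=\ker\pi\subset H_0$. For $V,W\in Z$, the Poincar\'e inequality on intervals of length $1/N$ gives
\[
\big|\hat I_s(V,W)-\langle gV,W\rangle\big|\le N^{-2}\max_t\|R(t)\|\;\|V\|\,\|W\|.
\]
Since $V\mapsto gV$ is an isometry of $Z$ onto itself, $\hat I_s|_Z$ is invertible for all $s\in[0,1]$. Lemma~\ref{lem:red} therefore applies both to $\pi:H\to X$ and to $\pi:H_0\to X_0$. It provides maps $T_s:X\to H$ and forms
\[h_s=I_s(T_s\cdot,T_s\cdot)|_{X_0}\qquad(0<s\le1).\]
By Lemma~\ref{lem:green}, $h_s$ is degenerate exactly when $s$ is focal.

\begin{prop}\label{prop:maslov}
If $0<a<b\le1$ are not focal, then $\mu(a,b)=n_-(h_b)-n_-(h_a)$.
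\end{prop}

\begin{proof}
Let $[\alpha,\beta]\subset\mathcal O_c$. For $s\in[\alpha,\beta]$ consider on $X$ the form
\[Q_s(x,y)=I_s(T_sx,T_sy)+c\,x_N\cdot y_N,\]
whose restriction to $X_0$ is $h_s$. A vector $x$ is $Q_s$-orthogonal to $X_0$ if and only if $T_sx$ is $I_s$-orthogonal to $Z\oplus T_sX_0=H_0$. By Lemma~\ref{lem:green}, and because $T_s\pi J^s=J^s$, the map $J\mapsto\pi J^s$ is thus an isomorphism of $\Jac$ onto $X_0^{\perp_{Q_s}}$. By \eqref{eq:green},
\begin{equation}\label{eq:key}
Q_s(\pi J^s,y)=\eta_s(J)\cdot y_N\qquad(J\in\Jac,\ y\in X).
\end{equation}
This has two consequences. First, $Q_s$ is nondegenerate, since its kernel lies in $X_0^{\perp_{Q_s}}$ and $\eta_s$ is injective. Hence $\sgn Q_s$ is constant on $[\alpha,\beta]$. Second, by \eqref{eq:chart} we have $Q_s(\pi J^s,\pi J^s)=\eta_s(J)\cdot A_s\eta_s(J)$, so the restriction of $Q_s$ to $X_0^{\perp_{Q_s}}$ is congruent to $A_s$. Lemma~\ref{lem:sgn} now gives
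\[\sgn h_s+\sgn A_s=\sgn Q_s=\text{constant},\]
and (M2) becomes $\mu(\alpha,\beta)=\frac12\sgn h_\alpha-\frac12\sgn h_\beta$.

Divide $[a,b]$ into finitely many such intervals, whose endpoints may well be focal, and add. We get $\mu(a,b)=\frac12\sgn h_a-\frac12\sgn h_b$. This equals $n_-(h_b)-n_-(h_a)$ because $h_a$ and $h_b$ are nondegenerate.
\end{proof}

\begin{teo}\label{thm:index}
If $0<a<b\le1$ are not focal, then $\spfl(I|_{H_0},[a,b])=-\mu(a,b)$. There are no focal instants in $\left]0,\varepsilon\right]$ for small $\varepsilon>0$, and if $1$ is not focal, then
\[\spfl(\hat I|_{H_0},[0,1])=\spfl(I|_{H_0},[\varepsilon,1])=-\iMaslov(\gamma).\]
\end{teo}

\begin{proof}
The first assertion is Lemma~\ref{lem:red} together with Proposition~\ref{prop:maslov}. Next, apply Lemma~\ref{lem:red} to $\hat I|_{H_0}$ on $[0,1]$. It yields a continuous path $\hat h_s$, equal to $sh_s$ for $s>0$. The kernel of $\hat I_0|_{H_0}$ consists of the fields $(1-t)v$ with $v\in\Pf\cap\Pf^\perp$, and is zero because $P$ is nondegenerate. So $\hat h_s$ is nondegenerate on some interval $[0,\varepsilon]$, and both spectral flows equal $n_-(h_\varepsilon)-n_-(h_1)=-\mu(\varepsilon,1)$.
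\end{proof}

\section{Bifurcation of geodesics}

\subsection{Reduction to finitely many variables}
The map $(p,v)\mapsto(p,\exp_pv)$ is a diffeomorphism from an open neighborhood $\mathcal U$ of the zero section of $TM$ onto a neighborhood of the diagonal of $M\times M$. Enlarge $N$ so that $\frac sN\dot\gamma(t)\in\mathcal U$ for all $s,t\in[0,1]$. Let $\varphi$ parametrize $P$ near $\gamma(0)$ by a neighborhood of $0$ in $\Pf$, with $\varphi(0)=\gamma(0)$ and $\dd\varphi(0)=\mathrm{Id}$.

Fix $[a,b]\subset\left]0,1\right]$. To $s\in[a,b]$ and a small $x\in X_0$ we associate the vertices
\[y_0=\varphi(x_0),\qquad y_i=\exp_{\gamma(si/N)}(x_i)\quad(1\le i\le N),\]
so that $y_N=\gamma(s)$. There is a neighborhood of $0$ in $X_0$, independent of $s$, on which $x\mapsto(y_0,\dots,y_{N-1})$ parametrizes an open subset of $P\times M^{N-1}$, and on which $y_i=\exp_{y_{i-1}}v_i$ with $v_i\in\mathcal U$ smooth in $(s,x)$. These geodesic segments form a broken geodesic $\sigma_{s,x}:[0,s]\to M$ with $\sigma_{s,x}(si/N)=y_i$, and $\sigma_{s,0}=\gamma|_{[0,s]}$. Its action
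\[f_s(x)=\frac12\int_0^sg(\dot\sigma_{s,x},\dot\sigma_{s,x})\,\dd t=\frac N{2s}\sum_{i=1}^Ng(v_i,v_i)\]
is smooth in $(s,x)$.

\begin{lem}\label{lem:broken}
A point $x$ is critical for $f_s$ if and only if $\sigma_{s,x}$ is an unbroken geodesic orthogonal to $P$. Moreover, $\dd^2f_s(0)=h_s$.
\end{lem}

\begin{proof}
We use the first and second variation formulas for the action \cite[Chapter~10]{ONeill}. With $\sigma=\sigma_{s,x}$ and $t_i=si/N$, the first one reads
\[\dd f_s=-g\big(\dot\sigma(0),\dd y_0\big)+\sum_{i=1}^{N-1}g\big(\dot\sigma(t_i^-)-\dot\sigma(t_i^+),\dd y_i\big),\]
which proves the first assertion. By the second one, $\dd^2f_s(0)[x,x]=I_s(V,V)$, where $V$ is the variational field of $u\mapsto\sigma_{s,ux}$ at $u=0$, rescaled to $[0,1]$. We have $\pi V=x$. Between consecutive nodes $V$ is a rescaled Jacobi field, so integration by parts shows that it is $I_s$-orthogonal to $Z$. Hence $V=T_sx$.
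\end{proof}

\subsection{Focal points and bifurcation}

\begin{teo}\label{thm:bif}
Let $0<a<b\le1$ be nonfocal instants with $\iMaslov(\gamma|_{[0,a]})\ne\iMaslov(\gamma|_{[0,b]})$. Then there is a focal instant $s_*\in\left]a,b\right[$ such that $\gamma(s_*)$ is a bifurcation point.
\end{teo}

\begin{proof}
By (M1), $\mu(a,b)\ne0$. By Proposition~\ref{prop:maslov} and Lemma~\ref{lem:broken}, the family $f_s$ satisfies the assumptions of Proposition~\ref{prop:jump}. Take $s_k$, $x_k$ and $s_*$ from there. Then $s_*$ is focal, and $\gamma_k=\sigma_{s_k,x_k}$ is a geodesic orthogonal to $P$ with $\gamma_k(s_k)=\gamma(s_k)$. It differs from $\gamma$ because $x_k\neq0$. Its initial velocity tends to $\dot\gamma(0)$ because $x_k\to0$; in particular, $\gamma_k$ extends to $[0,1]$ for large $k$.
\end{proof}

\begin{cor}\label{cor:sgn}
If $t_0\in\left]0,1\right[$ is a nondegenerate focal instant and $\sgn(t_0)\ne0$, then $\gamma(t_0)$ is a bifurcation point.
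\end{cor}

\begin{proof}
Choose $c$ with $t_0\in\mathcal O_c$. By \eqref{eq:chart}, the symmetric matrix $A_{t_0}$ has image $\Jac[t_0]$ and kernel $K=\{gJ'(t_0):J\in\Jac,\ J(t_0)=0\}$. Therefore
\begin{equation}\label{eq:perp}
\Jac[t_0]^\perp=\{J'(t_0):J\in\Jac,\ J(t_0)=0\}.
\end{equation}
For $J(t_0)=0$, differentiate \eqref{eq:chart} at $t_0$ and take the product with $\xi=gJ'(t_0)\in K$. This gives $\xi\cdot A'_{t_0}\xi=g(J'(t_0),J'(t_0))$. So the restriction $\Gamma$ of the form $A'_{t_0}$ to $K$ is nondegenerate, with signature $\sgn(t_0)$. In the splitting $\R^n=\Jac[t_0]\oplus K$, the off-diagonal blocks of $A_s$ are $O(s-t_0)$. Completing the square, we find that $A_s$ is congruent to
\[\big(A_{t_0}|_{\Jac[t_0]}+o(1)\big)\oplus(s-t_0)\big(\Gamma+o(1)\big)\qquad(s\to t_0).\]
Thus $t_0$ is an isolated focal instant, and (M2) gives $\mu(t_0-\delta,t_0+\delta)=\sgn(t_0)$ for small $\delta>0$. Apply Theorem~\ref{thm:bif}.
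\end{proof}

\begin{cor}
Suppose that $g$ is Riemannian, or that $g$ is Lorentzian and $\gamma$ is timelike or lightlike. Then $\gamma(t_0)$ is a bifurcation point for each focal instant $t_0\in\left]0,1\right[$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:sgn}, it suffices to show that $g$ is positive definite on the space \eqref{eq:perp}. Only the Lorentzian case needs an argument. Let $J\in\Jac$ be nonzero with $J(t_0)=0$. The affine function $g(J,\dot\gamma)$ vanishes at $0$ and at $t_0$, so $J'(t_0)$ is orthogonal to $\dot\gamma(t_0)$. Such a vector is spacelike unless it equals $\lambda\dot\gamma(t_0)$ for some $\lambda$. In that case $J=\lambda(t-t_0)\dot\gamma$, so $J(0)\in\Pf\cap\Pf^\perp=\{0\}$. This forces $\lambda=0$ and $J=0$, a contradiction.
\end{proof}

\section{Final remarks}

\subsection{A closed formula for the Maslov index}
In terms of the increments $u_i=x_i-x_{i-1}$, the form $\hat h_0$ is $N\sum_ig(u_i,u_i)$ on the space $\{\sum_iu_i\in\Pf\}$. This space is the orthogonal sum of $\{\sum_iu_i=0\}$ and $\{(v,\dots,v):v\in\Pf\}$, on which the indices are $(N-1)\,n_-(g)$ and $n_-(g|_\Pf)$. Hence, if $1$ is not focal,
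\[\iMaslov(\gamma)=n_-(h_1)-(N-1)\,n_-(g)-n_-(g|_\Pf).\]
For a Riemannian metric the last two terms vanish, and this is the Morse index theorem.

\subsection{The spectral flow in the focal case}
Subsection~6.1 of the arXiv version of \cite{PPT} gives the spectral flow of $\hat I|_{H_0}$ as $-\iMaslov(\gamma)-n_-(g|_\Pf)$. By Theorem~\ref{thm:index}, the last term should be omitted. For example, if $P$ is a timelike line in the Minkowski plane, then the path $\hat I$ is constant and there are no focal points, whereas $n_-(g|_\Pf)=1$. The term vanishes when $P$ is a point and cancels in differences, so the bifurcation results of \cite{PPT} are not affected.

\end{document}
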